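\documentclass[12pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Prob}{\mathcal P}

\title{Hidden Actions and Equilibrium Existence\\ in Stochastic Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The general existence theorems for discounted stochastic games with a continuum of states and actions rely on public randomization or on the observation of past actions. We prove that neither is needed. If the state space is Borel, the action sets are compact, and the transition probability is setwise continuous in actions, there is a perfect public equilibrium, in which play depends only on the history of states. Its strategies are universally measurable, and Borel when the transitions have densities. The continuity condition is necessary for a result that holds for all payoffs. With hidden actions, the set of equilibrium payoffs need not be closed. The proof therefore replaces the usual compactness and purification arguments by a Baire category argument.
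\end{abstract}

\section{Introduction}\label{sec:introduction}

Stochastic games, introduced by \citet{Shapley1953}, describe long-run interaction in an environment that the players' own decisions change. In many applications the environment is public but the decisions are not. Firms see the market price without seeing their rivals' outputs, as in \citet{GP1984}. They see the quality of competing products without seeing the research effort behind it. Users of a common resource see the remaining stock without seeing individual harvests. The standard solution concept for such settings is perfect public equilibrium \citep{APS1990,FLM1994}: strategies depend only on what everyone has observed, and they are optimal after every public history.

With countably many states, hidden actions pose no problem for existence. A stationary equilibrium exists \citep{Fink1964,Federgruen1978}, and it makes no use of past actions. With a continuum of states, \citet{Levy2013} and \citet{LM2015} show that stationary equilibria may fail to exist. They can be recovered by adding a public randomization device \citep{NR1992,DGMM1994} or by imposing special structure on the transitions \citep{Duggan2012,HS2017}.

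The basic existence theorem that needs neither is due to \citet{MP2003}. It gives a subgame-perfect equilibrium when the transitions are continuous in actions in total variation norm. In that equilibrium, continuation play depends on the action profile just chosen, so the players must observe it. The same is true of the later proofs and extensions by \citet{Solan1998}, \citet{MS2007}, \citet{BD2014,BD2021}, and \citet{HS2020}. The dependence on actions has been removed when the action sets are finite \citep{MP1991}. The most general result of this kind that we know is that of \citet{JN2016}, who assume that the transitions are dominated and that, at each state, they are mixtures of finitely many measures. This assumption excludes the familiar case in which a continuous action shifts the mean of a normal shock. To our knowledge, the following question has remained open even for that case: does a discounted stochastic game have an equilibrium when the actions are not observed?

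We show that it does. Every discounted stochastic game with a Borel state space, compact action sets, and transitions that are \emph{setwise continuous} in actions has a perfect public equilibrium. No public randomization is added. The transitions may have atoms, they need not have a common dominating measure, and there may be countably many players. The strategies are universally measurable in general and Borel in the dominated case. Since they use only the states, they form an equilibrium whatever the players learn about each other's past actions. Setwise continuity is weaker than norm continuity, which \citet{MP2003} themselves describe as a rather strong assumption. The conclusion about hidden actions, however, is new already for two players and normal shocks.

We also give a simple converse. For any transition probability that is not setwise continuous, there are payoffs for which even a single player has no optimal strategy. Setwise continuity is thus the exact condition for existence under all payoffs that are continuous in actions and measurable in states.

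The difficulty caused by hidden actions is the following. Equilibria of longer and longer truncations of a game may switch between continuations ever more rapidly as the next state varies. In the limit, this switching acts as a public lottery. If the action profile is observed, Lyapunov's theorem removes the lottery separately after each profile. If it is hidden, one continuation rule must reproduce the lottery's expected payoffs under all profiles at once. With a continuum of actions, these are infinitely many equations, and they may have no solution. Section~\ref{sec:example} shows that the set of equilibrium payoffs can then fail to be closed.

Our proof does not try to remove a given lottery. We consider compact sets of continuation plans, one for each public history, that contain an equilibrium response to every selection from the sets at the next date. We take a minimal family of such sets. Minimality implies that, for each $n$, the plans that are in equilibrium and use no lottery during the first $n$ periods are dense. These plans also form a $G_\delta$ set, so Baire's theorem gives one plan that works for all $n$.\footnote{The ingredients have precedents. Minimality is combined with Baire's theorem in the theory of upper semicontinuous compact-valued maps; see \citet{Christensen1982}. \citet{Cellina1980} uses Baire category to obtain solutions of a nonconvex differential inclusion from its relaxation. The fact that weak convergence of laws carried by graphs, with a fixed first marginal, amounts to convergence in measure is standard in the theory of Young measures \citep{Valadier1990}.}

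We begin with the example in Section~\ref{sec:example}. The model is set out in Section~\ref{sec:model} and the results in Section~\ref{sec:results}. Section~\ref{sec:conclusion} contains closing remarks, and the Appendix contains the proofs.

\section{An illustrative example}\label{sec:example}

There are three players and two dates, and each player maximizes the sum of her two stage payoffs. Let $\mathbb T=\mathbb R/\mathbb Z$ be the circle and let
\[
p(\theta)=\frac{3}{5-4\cos 2\pi\theta}=\sum_{k\in\mathbb Z}2^{-|k|}e^{2\pi \mathrm{i}k\theta}.
\]
This is a smooth, positive, even probability density on $\mathbb T$. None of its Fourier coefficients is zero.

At date~0, player~1 chooses $a\in\mathbb T$ and player~2 simultaneously chooses $b\in\mathbb T$. Player~2 receives $p(b-a)-1$, so she wants to guess $a$. The others receive zero. The actions remain hidden, and a public state $y$ is drawn with density $p(y-a)$. At date~1, player~2 receives zero, while players~1 and~3 play the game
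\[
\begin{array}{c|cc}
 & L & R\\ \hline
L & 1,\,1 & -1,\,-1\\
R & -1,\,-1 & 0,\,0
\end{array}
\]
Its three equilibria give both players $1$, $0$, and $-\tfrac13$. In a perfect public equilibrium, their common continuation payoff is therefore a function $V:\mathbb T\to\{1,0,-\tfrac13\}$. Player~1's payoff from $a$ is the convolution $(p*V)(a)$. If $x$ is player~1's mixed action, player~2's equilibrium payoff is $\max_b\,(p*x)(b)-1$.

For $m\ge1$, let $V_m(y)=1$ if the fractional part of $my$ is below $\tfrac12$, and let $V_m(y)=0$ otherwise. The function $p*V_m$ has period $1/m$. Let $x_m$ be uniform on $m$ equally spaced maximizers of this function, and let player~2 choose a best reply. This is a perfect public equilibrium. The Fourier coefficients of $V_m$ and $x_m$ vanish outside the multiples of $m$, so
\[
\sup|p*V_m-\tfrac12|\le\frac{2}{2^m-1},
\qquad
\sup|p*x_m-1|\le\frac{2}{2^m-1}.
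\]
The equilibrium payoffs converge to $(\tfrac12,0,\tfrac12)$.

No perfect public equilibrium has these limiting payoffs. The function $p*x$ is continuous and has mean one. Player~2 receives zero only if it is constant, which forces $x$ to be the uniform distribution. Player~1 must then be indifferent among all actions. Hence $p*V$ is constant, and $V$ is constant almost everywhere. Player~1's payoff is $1$, $0$, or $-\tfrac13$, and never $\tfrac12$.

A public coin toss between $(L,L)$ and $(R,R)$ would deliver the missing payoffs. So would observation of $a$: let player~1 mix uniformly, and play $(L,L)$ if $y-a\in[0,\tfrac12)$ and $(R,R)$ otherwise. With neither device, the atomless state can approximate the coin but cannot reproduce it.

Equilibria exist in this example because backward induction can start at the last date. With an infinite horizon, the usual substitute is to intersect a decreasing sequence of nonempty compact sets of payoffs. The example shows that hidden actions destroy the compactness on which that argument rests.

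\section{Model}\label{sec:model}

The set $I$ of players is finite or countably infinite. The state space $S$ is a nonempty standard Borel space. For a standard Borel space $Y$, write $\Prob(Y)$ for the set of probability measures on $Y$. It carries the weak topology when $Y$ is compact metric, and $\delta_y$ denotes unit mass at $y$.

Player $i$'s actions lie in a compact metric space $X_i$. At state $s$, she chooses from a nonempty compact set $A_i(s)\subseteq X_i$, and the correspondence $A_i$ has a Borel graph. Put $X=\prod_iX_i$ and $A(s)=\prod_iA_i(s)$, with the product topology. The stage payoff $r_i:S\times X\to[-1,1]$ is Borel, and $r_i(s,\cdot)$ is continuous on $A(s)$. The law of motion is a Borel transition probability $q:S\times X\to\Prob(S)$.

At each date $t\ge0$, the players observe $s_t$ and simultaneously choose $a_t\in A(s_t)$. The next state is drawn from $q(s_t,a_t)$. Player $i$ has discount factor $\beta_i\in[0,1)$ and maximizes the expectation of
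\[
(1-\beta_i)\sum_{t\ge0}\beta_i^{\,t}\,r_i(s_t,a_t).
\]
There is no public randomization device.\footnote{Primitives that depend on the date or on past states are covered by including these in the state. The example fits the model after adding an absorbing state and rescaling the stage payoffs.}

A \emph{public history} is a sequence $h=(s_0,\ldots,s_t)\in H_t=S^{t+1}$. A \emph{public strategy} of player $i$ consists of universally measurable maps $\sigma_{t,i}:H_t\to\Prob(X_i)$ such that $\sigma_{t,i}(h)$ is concentrated on $A_i(s_t)$. A \emph{general strategy} is defined in the same way, but may also depend on all past action profiles. Given the history, the players randomize independently. Every strategy profile determines a distribution of play \citep[Proposition~7.45]{BS1978}.

Let $U_i(h;\cdot)$ be player $i$'s expected payoff in the game that continues from $h\in H_t$, with discounting starting at date $t$. A profile $\sigma$ of public strategies is a \emph{perfect public equilibrium} (PPE) if
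\[
U_i(h;\sigma)\ge U_i(h;\tau_i,\sigma_{-i})
\]
for every public history $h$, every player $i$, and every general strategy $\tau_i$ of that continuation game. It is a \emph{Nash equilibrium for the initial distribution} $\eta\in\Prob(S)$ if the inequality holds at date~0 after integration with respect to $\eta$.

A deviator is allowed to see all past actions. A PPE is therefore an equilibrium when actions are hidden, when they are partly observed, and when they are fully observed. In the last case it is subgame perfect.

\section{Results}\label{sec:results}

We first describe the condition on the law of motion and state the existence theorem. We then state the general result on backward recursions from which it follows, and finally the converse.

\paragraph{Setwise continuity.}
The transition probability $q$ is \emph{setwise continuous} if, for every state $s$ and Borel set $B\subseteq S$, the function
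\[
a\longmapsto q(s,a)(B)
\]
is continuous on $A(s)$. Equivalently, $a\mapsto\int\varphi\,dq(s,a)$ is continuous for every bounded Borel function $\varphi$. Nothing beyond measurability is required in the state.

Norm continuity implies setwise continuity. In particular, the condition holds when $S=\mathbb R^d$ and the next state is $G(s,a)+\varepsilon$, where $G$ is Borel and continuous in $a$ and the shock $\varepsilon$ has a density. Setwise continuity is strictly weaker than norm continuity. For instance, on $[0,1]$ the densities $1+\sin(2\pi my)$ converge to the uniform density setwise but not in norm.

We call $q$ \emph{dominated} if there is $\nu\in\Prob(S)$ such that $q(s,a)\ll\nu$ for all $s$ and $a\in A(s)$.

\begin{theorem}\label{thm:existence}
Suppose that $q$ is setwise continuous.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item A PPE exists.
\item If $q$ is dominated, a PPE in Borel strategies exists.
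\item For every initial distribution, a Nash equilibrium in Borel public strategies exists.
\end{enumerate}
\end{theorem}

A PPE assigns to each public history a mixed action profile and a payoff vector. This pair must be an equilibrium of the one-shot game defined by the payoffs assigned at the next date. We thus have to solve a backward recursion that has no terminal date. The next result solves such recursions in general.

Let $C$ be a nonempty compact metric space and let $\lambda:S\to\Prob(S)$ be a Borel transition probability. For each $s\in S$ and each Borel map $f:S\to C$, let $N(s,f)$ be a subset of $C$. Consider the following conditions.
\begin{enumerate}
\renewcommand{\labelenumi}{(N\arabic{enumi})}
\item $N(s,f)$ is nonempty.
\item If $f_m\to f$ $\lambda(s)$-almost everywhere, $c_m\to c$, and $c_m\in N(s,f_m)$, then $c\in N(s,f)$.
\item For every standard Borel space $\Theta$ and Borel map $f:\Theta\times S\to C$, the set $\{(s,\theta,c):c\in N(s,f(\theta,\cdot))\}$ is Borel.
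\end{enumerate}
By (N2), the set $N(s,f)$ is closed and depends only on the $\lambda(s)$-equivalence class of $f$. It is therefore also defined for universally measurable $f$.

\begin{proposition}\label{prop:recursion}
Under \textup{(N1)--(N3)}, there are universally measurable maps $v_t:H_t\to C$ such that
\begin{equation}\label{eq:recursion}
v_t(h)\in N\bigl(s_t,v_{t+1}(h,\cdot)\bigr)
\end{equation}
for every $t\ge0$ and every $h=(s_0,\ldots,s_t)$. If there is $\nu\in\Prob(S)$ with $\lambda(s)\ll\nu$ for all $s$, the maps can be chosen Borel.
\end{proposition}

The proposition assumes no convexity or contraction property, and $N$ may depend on $f$ through infinitely many integrals. Condition (N2) concerns almost everywhere convergence only. It says nothing about oscillating sequences such as $(V_m)$ in Section~\ref{sec:example}. This is why setwise continuity suffices in Theorem~\ref{thm:existence}.

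The families of sets used in the proof differ from the self-generating sets of \citet{APS1990} in the order of the quantifiers. Self-generation asks that every current point be supported by some continuation. We ask that every continuation support some current point. The second property is preserved under decreasing intersections without taking any limit of continuations.

For the converse, fix a compact metric space $A$, a standard Borel space $Y$, and a Borel transition probability $K:A\to\Prob(Y)$. Consider games as in Section~\ref{sec:model} with state space $\{\bar s\}\sqcup Y$. At the initial state $\bar s$, the action set is $A$ and the next state has distribution $K(a)$. The states in $Y$ are absorbing.

\begin{theorem}\label{thm:necessity}
If $K$ is not setwise continuous, there is a one-player game of this form in which no strategy is optimal from $\bar s$.
\end{theorem}

\section{Conclusion}\label{sec:conclusion}

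Discounted stochastic games with setwise continuous transitions have equilibria that use neither public randomization nor information about past actions, and no weaker condition on the transitions guarantees existence for all payoffs. The proof selects a generic point of a minimal family of continuation plans. It thereby avoids the need for a closed set of equilibrium payoffs.

Two questions are not settled here. Our strategies may depend on the whole history of states, and we do not know whether bounded recall suffices, as it does under the assumptions of \citet{JN2016}. We also do not know whether, without domination, a single Borel profile can be optimal after every public history.

\appendix

\section{Appendix}\label{app:proofs}

Fix a compact metrizable topology on $S$ that generates its $\sigma$-algebra. Every standard Borel space has one, and no primitive is assumed to be continuous with respect to it. All metrics are denoted by $d$ and are bounded by one.

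We use four standard facts. Here $\Theta$, $Y$, and $Y'$ are standard Borel and $Z$ is compact metric.
\begin{enumerate}
\renewcommand{\labelenumi}{(F\arabic{enumi})}
\item A Borel set $B\subseteq\Theta\times Z$ with compact sections has a Borel projection on $\Theta$. On this projection there is a sequence of Borel selections whose values are dense in each section \citep[Theorems~12.13 and~28.8]{Kechris1995}.
\item A Borel set $B\subseteq\Theta\times Z$ with nonempty sections has a universally measurable selection \citep[Theorem~18.1]{Kechris1995}.
\item A completely metrizable subspace of a metric space is a $G_\delta$ set \citep[Theorem~3.11]{Kechris1995}.
\item If $\pi:\Theta\to\Prob(Y\times Y')$ is Borel, there is a Borel map $\kappa:\Theta\times Y\to\Prob(Y')$ such that, for each $\theta$, $\kappa(\theta,\cdot)$ is a conditional distribution of the second coordinate given the first under $\pi(\theta)$ \citep[Proposition~7.27]{BS1978}.
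\end{enumerate}
We also use that integrating a bounded jointly Borel function against a Borel transition probability gives a Borel function, and that compositions of universally measurable maps are universally measurable \citep[Propositions~7.29 and~7.44]{BS1978}.

\subsection{Stable families of continuation plans}\label{app:stable}

Assume (N1)--(N3). Define the compact metric spaces
\[
\Omega=(S\times C)^{\mathbb N},\qquad Z=C\times\Prob(\Omega).
\]
A point $z=(\mathsf c(z),\pi(z))$ of $Z$ is called a \emph{plan}. It specifies a current value and a joint distribution of future states and values. Under this distribution the future values need not be functions of the states, so a plan may involve lotteries.

Identify $\Omega$ with $S\times C\times\Omega$. For $s\in S$ and a Borel map $\xi:S\to Z$, put
\begin{equation}\label{eq:T}
\Lambda_s\xi=\int_S\delta_y\otimes\delta_{\mathsf c(\xi(y))}\otimes\pi(\xi(y))\,\lambda(s)(dy),
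\qquad
T(s,\xi)=N(s,\mathsf c\circ\xi)\times\{\Lambda_s\xi\}.
\end{equation}
The set $T(s,\xi)\subseteq Z$ is nonempty and compact. It consists of the plans that solve one step of the recursion and then continue with $\xi$.

If $\xi_m\to\xi$ $\lambda(s)$-almost everywhere, then $\Lambda_s\xi_m\to\Lambda_s\xi$ by dominated convergence. Together with (N2), this gives the following property:
\begin{equation}\label{eq:closed}
\text{if also }z_m\in T(s,\xi_m),\text{ then every cluster point of }(z_m)\text{ lies in }T(s,\xi).
\end{equation}
For a Borel map $\zeta:H_{t+1}\to Z$, write $T_\zeta(h)=T(s_t,\zeta(h,\cdot))$ for $h\in H_t$. By (N3), the correspondence $T_\zeta$ has a Borel graph.

For the rest of this subsection, fix a state $\bar s$. Let $\mu_t$ be the distribution of $(s_0,\ldots,s_t)$ for the Markov chain with transition probability $\lambda$ and $s_0=\bar s$. On $H_t$, ``almost every'' refers to $\mu_t$.

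A \emph{family} is a sequence $W=(W_t)_{t\ge0}$ of correspondences $W_t:H_t\rightrightarrows Z$ with Borel graphs and nonempty compact values. A \emph{selection} of $W_t$ is a Borel map $\zeta$ with $\zeta(h)\in W_t(h)$ for every $h$. Inclusions between families are understood to hold at every history. A family is \emph{stable} if, for every $t$ and every selection $\zeta$ of $W_{t+1}$,
\begin{equation}\label{eq:stable}
T_\zeta(h)\cap W_t(h)\ne\varnothing\qquad\text{for almost every }h\in H_t.
\end{equation}

\begin{lemma}\label{lem:minimal}
There is a stable family $W$ such that every stable family $W'\subseteq W$ satisfies $W'_t(h)=W_t(h)$ for every $t$ and almost every $h$.
\end{lemma}

\begin{proof}
The family $W^1$ with constant value $Z$ is stable. Fix a dense sequence $(z_k)_{k\ge1}$ in $Z$, and define
\[
\Phi(W)=\sum_{t\ge0}\sum_{k\ge1}2^{-t-k}\int d\bigl(z_k,W_t(h)\bigr)\,\mu_t(dh).
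\]
The integrands are Borel by (F1). The functional is bounded and weakly increases when the family shrinks. Given $W^m$, choose a stable family $W^{m+1}\subseteq W^m$ for which $\Phi$ is within $1/m$ of its supremum over the stable families contained in $W^m$. The intersection $W=\bigcap_mW^m$ is a family.

A selection $\zeta$ of $W_{t+1}$ is a selection of every $W^m_{t+1}$. For almost every $h$, the compact set $T_\zeta(h)$ therefore meets each of the decreasing compact sets $W^m_t(h)$. It then meets their intersection, so $W$ is stable.

If $W'\subseteq W$ is stable, then $\Phi(W')\le\Phi(W^{m+1})+1/m\le\Phi(W)+1/m$ for all $m$. Hence $\Phi(W')=\Phi(W)$. For almost every $h$, the closed sets $W'_t(h)$ and $W_t(h)$ are then at the same distance from every $z_k$, and so they are equal.
\end{proof}

For $n\ge0$, call a Borel map $\zeta:H_t\to Z$ \emph{$n$-solved} if there are Borel maps $v_k:H_k\to C$, $t\le k\le t+n$, with $v_t=\mathsf c\circ\zeta$ and the following properties.
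\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item The recursion \eqref{eq:recursion} holds almost everywhere at each date $k$ with $t\le k<t+n$.
\item For almost every $h\in H_t$, the marginal of $\pi(\zeta(h))$ on the first $n$ factors of $\Omega$ is the distribution of
\[
(s_{t+1},v_{t+1},\ldots,s_{t+n},v_{t+n})
\]
when the chain continues from $h$. Here $v_k$ is evaluated at $(s_0,\ldots,s_k)$.
\end{enumerate}
Every Borel map is $0$-solved. Two operations will be used.

\emph{Patching.} Suppose that $H_t$ is partitioned into countably many Borel sets $B_j$ and that each $\zeta^j$ is $n$-solved. The map equal to $\zeta^j$ on $B_j$ is $n$-solved. Indeed, at a history whose first $t+1$ states form a point of $B_j$, use the maps $v_k$ associated with $\zeta^j$.

\emph{Lifting.} Suppose that $\zeta:H_{t+1}\to Z$ is $n$-solved, and that a Borel map $\zeta':H_t\to Z$ satisfies $\zeta'(h)\in T_\zeta(h)$ almost everywhere. Then $\zeta'$ is $(n+1)$-solved. Indeed, add $v_t=\mathsf c\circ\zeta'$ to the maps associated with $\zeta$. Property (a) at date $t$ follows from the definition of $T$. Property (b) follows from the definition of $\Lambda$ and Fubini's theorem.

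\begin{lemma}\label{lem:dense}
Let $W$ be as in Lemma~\ref{lem:minimal}. For all $n,t\ge0$, there is a sequence of $n$-solved selections of $W_t$ whose values are dense in $W_t(h)$ for almost every $h$.
\end{lemma}

\begin{proof}
The case $n=0$ is (F1). Suppose that the assertion holds for $n$ at all dates, and fix $t$. Let $\mathcal D$ be the set of $(n+1)$-solved selections of $W_t$.

Let $\zeta$ be an $n$-solved selection of $W_{t+1}$. By \eqref{eq:stable} and (F1), there is a selection $\zeta^\uparrow$ of $W_t$ with
\begin{equation}\label{eq:lift}
\zeta^\uparrow(h)\in T_\zeta(h)\qquad\text{for almost every }h.
\end{equation}
By lifting, $\zeta^\uparrow\in\mathcal D$. In particular, $\mathcal D$ is nonempty.

With $(z_k)$ as before, choose a nonempty countable set $\mathcal D_0\subseteq\mathcal D$ that minimizes
\[
\sum_{k\ge1}2^{-k}\int\inf_{\zeta'\in\mathcal D_0}d\bigl(z_k,\zeta'(h)\bigr)\,\mu_t(dh).
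\]
The union of a minimizing sequence of countable sets attains the minimum. Let $F(h)$ be the closure of $\{\zeta'(h):\zeta'\in\mathcal D_0\}$. The correspondence $F$ has a Borel graph and nonempty compact values, and $F(h)\subseteq W_t(h)$.

Adding any $\zeta'\in\mathcal D$ to $\mathcal D_0$ cannot lower the sum. For almost every $h$, we thus have $d(z_k,F(h))\le d(z_k,\zeta'(h))$ for all $k$. Letting $z_k$ approach $\zeta'(h)$ gives
\begin{equation}\label{eq:essential}
\zeta'(h)\in F(h)\qquad\text{for almost every }h.
\end{equation}

Let $W'$ be obtained from $W$ by replacing $W_t$ with $F$. We claim that $W'$ is stable. If $t\ge1$, condition \eqref{eq:stable} at date $t-1$ still holds, because every selection of $F$ is a selection of $W_t$. The conditions at dates other than $t-1$ and $t$ are unchanged.

To check date $t$, take any selection $\zeta$ of $W_{t+1}$. The induction hypothesis gives a sequence of $n$-solved selections of $W_{t+1}$ whose values are dense almost everywhere. At each history, let $\zeta_m$ take the value of the first member of this sequence that is within $1/m$ of $\zeta$. On the null set where there is none, use the first member of the sequence. By patching, $\zeta_m$ is an $n$-solved selection of $W_{t+1}$. Moreover, $\zeta_m\to\zeta$ almost everywhere.

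By Fubini's theorem, \eqref{eq:lift}, and \eqref{eq:essential}, almost every $h\in H_t$ satisfies
\[
\zeta_m(h,\cdot)\to\zeta(h,\cdot)\quad\lambda(s_t)\text{-almost everywhere},
\qquad
\zeta_m^\uparrow(h)\in T_{\zeta_m}(h)\cap F(h)\quad\text{for all }m.
\]
For such an $h$, the sequence $(\zeta_m^\uparrow(h))$ has a cluster point in the compact set $F(h)$. By \eqref{eq:closed}, this point lies in $T_\zeta(h)$. This proves the claim.

Lemma~\ref{lem:minimal} now gives $F(h)=W_t(h)$ almost everywhere. An enumeration of $\mathcal D_0$ is the required sequence for $n+1$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:recursion}}

\begin{proof}
\emph{Step 1. A solution almost everywhere from a given state.} Fix $\bar s$ and keep the notation of Section~\ref{app:stable}. Let $L_k$ be the space of $\mu_k$-equivalence classes of Borel maps $H_k\to C$. It is complete under the metric $\int d(v,v')\,d\mu_k$ of convergence in measure. Since $\mu_0=\delta_{\bar s}$, the space $L_0$ is a copy of $C$.

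For $n\ge1$, let $E_n\subseteq L_0\times\cdots\times L_n$ consist of the tuples $(v_0,\ldots,v_n)$ that satisfy \eqref{eq:recursion} almost everywhere at dates $0,\ldots,n-1$. A convergent sequence of tuples has a subsequence that converges almost everywhere. Fubini's theorem and (N2) then show that $E_n$ is closed, hence complete. Define
\[
e_n:E_n\to C\times\Prob\bigl((S\times C)^n\bigr)
\]
by sending a tuple to the pair formed by $v_0(\bar s)$ and the distribution of $(s_1,v_1,\ldots,s_n,v_n)$.

We show that $e_n$ is a homeomorphism onto its image. It is continuous because convergence in measure implies convergence in distribution. Conversely, suppose that $e_n(v^m)\to e_n(v)$. Then $v_0^m(\bar s)\to v_0(\bar s)$. Fix $1\le k\le n$ and $\varepsilon>0$. Under $\mu_k$, the distributions of $(h,v^m_k(h))$ converge weakly to that of $(h,v_k(h))$. By Lusin's theorem, $v_k$ is continuous on a closed set $B\subseteq H_k$ with $\mu_k(B)>1-\varepsilon$. The set
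\[
\{(h,c):h\in B,\ d(c,v_k(h))\ge\varepsilon\}
\]
is closed and has measure zero under the limiting distribution. The Portmanteau theorem gives
\[
\limsup_m\mu_k\{h:d(v^m_k(h),v_k(h))\ge\varepsilon\}\le\varepsilon.
\]
Thus $v^m_k\to v_k$ in measure. Applying this to constant sequences also shows that $e_n$ is injective.

By (F3), $e_n(E_n)$ is a $G_\delta$ set. Let $\pi_n(z)$ be the marginal of $\pi(z)$ on the first $n$ factors. This marginal depends continuously on $z$, so
\[
G_n=\{z\in Z:(\mathsf c(z),\pi_n(z))\in e_n(E_n)\}
\]
is a $G_\delta$ subset of $Z$.

Let $W$ be as in Lemma~\ref{lem:minimal}. The value at $\bar s$ of any $n$-solved map on $H_0$ belongs to $G_n$. By Lemma~\ref{lem:dense}, $G_n\cap W_0(\bar s)$ is dense in the nonempty compact metric space $W_0(\bar s)$. Baire's theorem gives a plan $z\in\bigcap_nG_n$.

For each $n$, there is a unique tuple in $E_n$ with image $(\mathsf c(z),\pi_n(z))$. By uniqueness, each of these tuples extends the preceding ones. Together they give Borel maps $(v_t)_{t\ge0}$ that satisfy \eqref{eq:recursion} almost everywhere at every date.

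\medskip
\emph{Step 2. A Borel set of solutions.} Apply (F4) to $z\mapsto\pi(z)\in\Prob(S\times(C\times\Omega))$. This gives a Borel map $\kappa:Z\times S\to\Prob(C\times\Omega)$. If $\kappa(z,y)=\delta_c\otimes\pi$ for some $(c,\pi)\in Z$, put $R(z,y)=(c,\pi)$. Otherwise let $R(z,y)$ be a fixed plan. The map $(c,\pi)\mapsto\delta_c\otimes\pi$ is a continuous injection of a compact space, so $R$ is Borel. Uniqueness of conditional distributions gives
\begin{equation}\label{eq:decode}
\pi(z)=\Lambda_s\xi\quad\Longrightarrow\quad R(z,\cdot)=\xi\quad\lambda(s)\text{-almost everywhere}.
\end{equation}

Let $\Gamma_0=S\times Z$. Let $\Gamma_{n+1}$ consist of the pairs $(s,z)$ such that
\begin{equation}\label{eq:gamma}
\mathsf c(z)\in N\bigl(s,\mathsf c\circ R(z,\cdot)\bigr)
\quad\text{and}\quad
(y,R(z,y))\in\Gamma_n\ \text{ for }\lambda(s)\text{-almost every }y.
\end{equation}
By induction and (N3), these sets are Borel and decreasing. Put $\Gamma=\bigcap_n\Gamma_n$. A pair belongs to $\Gamma$ if and only if it satisfies \eqref{eq:gamma} with $\Gamma$ in place of $\Gamma_n$.

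We show that every section of $\Gamma$ is nonempty. Fix $\bar s$ and take the maps $(v_t)$ from Step~1. Let $\xi_t(h)$ be the plan formed by $v_t(h)$ and the distribution of $(s_{t+1},v_{t+1},s_{t+2},v_{t+2},\ldots)$ when the chain continues from $h$. The maps $\xi_t$ are Borel, and $\pi(\xi_t(h))=\Lambda_{s_t}\xi_{t+1}(h,\cdot)$. By \eqref{eq:decode}, $R(\xi_t(h),\cdot)=\xi_{t+1}(h,\cdot)$ $\lambda(s_t)$-almost everywhere.

Induction on $n$, using Fubini's theorem, now shows that $(s_t,\xi_t(h))\in\Gamma_n$ for every $t$ and $\mu_t$-almost every $h$. Taking $t=0$ gives $(\bar s,\xi_0(\bar s))\in\Gamma$.

\medskip
\emph{Step 3. A solution at every history.} By (F2), there is a universally measurable map $\gamma:S\to Z$ with $(s,\gamma(s))\in\Gamma$ for all $s$. Put $\zeta_0=\gamma$ and define
\begin{equation}\label{eq:restart}
\zeta_{t+1}(h,y)=
\begin{cases}
R(\zeta_t(h),y),&\text{if }(y,R(\zeta_t(h),y))\in\Gamma,\\
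\gamma(y),&\text{otherwise.}
\end{cases}
\end{equation}
These maps are universally measurable, and $(s_t,\zeta_t(h))\in\Gamma$ at every history. For each $h$, the first case of \eqref{eq:restart} therefore applies to $\lambda(s_t)$-almost every $y$. The first condition in \eqref{eq:gamma} shows that the maps $\mathsf c\circ\zeta_t$ satisfy \eqref{eq:recursion} everywhere.

Finally, suppose that $\lambda(s)\ll\nu$ for all $s$. Choose a Borel map $\gamma'$ that agrees with $\gamma$ outside a Borel $\nu$-null set $B$. Let $\gamma''=\gamma'$ outside $B$. On $B$, let $\gamma''$ be a Borel selection of $s\mapsto T(s,\gamma')$, which exists by (N3) and (F1).

For $s\in B$, \eqref{eq:decode} gives $R(\gamma''(s),\cdot)=\gamma'=\gamma$ $\lambda(s)$-almost everywhere. The pair $(s,\gamma''(s))$ then satisfies \eqref{eq:gamma} with $\Gamma$ in place of $\Gamma_n$, so it belongs to $\Gamma$. Thus $\gamma''$ is a Borel selection of $\Gamma$. Using it in place of $\gamma$ makes all the maps $\zeta_t$ Borel.
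\end{proof}

\subsection{Proof of Theorem~\ref{thm:existence}}

\begin{proof}
\emph{The one-shot games.} By (F1), there are Borel maps $\alpha^k:S\to X$, $k\ge1$, whose values at $s$ form a dense subset of $A(s)$. Put
\[
\lambda(s)=\sum_{k\ge1}2^{-k}q(s,\alpha^k(s)).
\]
If $\lambda(s)(B)=0$, the continuous function $a\mapsto q(s,a)(B)$ vanishes on a dense subset of $A(s)$. Hence
\begin{equation}\label{eq:domination}
q(s,a)\ll\lambda(s)\qquad\text{for every }a\in A(s).
\end{equation}

Let $C=\prod_{i\in I}\bigl(\Prob(X_i)\times[-1,1]\bigr)$. This space is compact and metrizable. Write its points as $(x,w)$, and identify $x$ with the product measure $\bigotimes_ix_i$, which depends continuously on $(x_i)_{i\in I}$. For a Borel map $f:S\to C$, let $f_i$ be its $w_i$-coordinate, and define
\[
g_i(s,f,a)=(1-\beta_i)\,r_i(s,a)+\beta_i\int_Sf_i\,dq(s,a).
\]
This function takes values in $[-1,1]$ and is continuous in $a\in A(s)$. Let $N(s,f)$ consist of the pairs $(x,w)$ such that $x$ is a mixed equilibrium of the game with action sets $A_i(s)$ and payoffs $g_i(s,f,\cdot)$, and $w$ is its payoff vector.

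The set $\prod_i\Prob(A_i(s))$ is a compact convex subset of a locally convex space. The best-reply correspondence on it has a closed graph and nonempty convex values. The fixed point theorem of \citet{Glicksberg1952} gives (N1).

For (N2), suppose that $f^m\to f$ $\lambda(s)$-almost everywhere. Fix $i$ and put $\varphi_m=\sup_{k\ge m}|f^k_i-f_i|$. The functions $a\mapsto\int\varphi_m\,dq(s,a)$ are continuous on the compact set $A(s)$. By \eqref{eq:domination}, they decrease to zero at every point. By Dini's theorem, they converge uniformly. Hence
\[
\sup_{a\in A(s)}|g_i(s,f^m,a)-g_i(s,f,a)|\longrightarrow0.
\]
The equilibrium inequalities and payoff equalities therefore pass to the limit along any convergent sequence $(x^m,w^m)\in N(s,f^m)$.

For (N3), note that $(x,w)\in N(s,f)$ if and only if, for all $i$ and $k$,
\[
x_i(A_i(s))=1,\qquad
w_i=\int g_i(s,f,a)\,x(da),\qquad
w_i\ge\int g_i\bigl(s,f,(\alpha_i^k(s),a_{-i})\bigr)\,x_{-i}(da_{-i}).
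\]
When $f=f(\theta,\cdot)$ is jointly Borel, these are countably many Borel conditions on $(s,\theta,x,w)$.

\medskip
\emph{Verification.} Proposition~\ref{prop:recursion} gives universally measurable maps $v_t=(\sigma_t,w_t)$ that satisfy \eqref{eq:recursion}. The maps $\sigma_t$ form a profile of public strategies. For every $h\in H_t$, every player $i$, and every $x_i\in\Prob(A_i(s_t))$,
\begin{equation}\label{eq:oneshot}
w_{t,i}(h)\ge\int\Bigl[(1-\beta_i)r_i(s_t,a)+\beta_i\int_Sw_{t+1,i}(h,y)\,q(s_t,a)(dy)\Bigr]\,\bigl(x_i\otimes\sigma_{t,-i}(h)\bigr)(da),
\end{equation}
with equality when $x_i=\sigma_{t,i}(h)$. By \eqref{eq:domination}, the inner integral does not change when $w_{t+1,i}(h,\cdot)$ is replaced by a Borel version with respect to $\lambda(s_t)$.

Let $\tau_i$ be a general strategy from $h$. Conditional on any later history of states and actions, the other players use the mixed actions prescribed at its public part. Inequality \eqref{eq:oneshot} therefore applies with $x_i$ equal to the mixed action chosen by $\tau_i$. Iterating it $n$ times gives
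\[
w_{t,i}(h)\ge\mathbb E_h^{\tau_i,\sigma_{-i}}\Bigl[(1-\beta_i)\sum_{k=0}^{n-1}\beta_i^{\,k}\,r_i(s_{t+k},a_{t+k})+\beta_i^{\,n}\,w_{t+n,i}(s_0,\ldots,s_{t+n})\Bigr],
\]
with equality for $\tau_i=\sigma_i$. Since $|w_{t+n,i}|\le1$, letting $n\to\infty$ yields
\[
U_i(h;\sigma)=w_{t,i}(h)\ge U_i(h;\tau_i,\sigma_{-i}).
\]
This proves (i). If $q$ is dominated by $\nu$, then $\lambda(s)\ll\nu$ for all $s$. The maps $v_t$ can then be chosen Borel, which proves (ii).

For (iii), fix $\eta\in\Prob(S)$. Let $\eta_t$ be the distribution of $(s_0,\ldots,s_t)$ for the chain with initial distribution $\eta$ and transition probability $\lambda$. The map $\sigma_t$ agrees with a Borel map outside a Borel $\eta_t$-null set. On that set, redefine it to prescribe the pure profile $\alpha^1(s_t)$. The result is a profile of Borel public strategies.

By \eqref{eq:domination} and induction on $t$, the distribution of the public history under any strategy profile is absolutely continuous with respect to $\eta_t$. The modification therefore changes the distribution of play neither under $\sigma$ nor under any unilateral deviation. The modified profile is a Nash equilibrium for $\eta$.
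\end{proof}

\subsection{Proof of Theorem~\ref{thm:necessity}}

\begin{proof}
There are a Borel set $B\subseteq Y$ and a point $a_0\in A$ at which $\varphi(a)=K(a)(B)$ is discontinuous. After replacing $B$ by its complement if necessary, we may assume that
\[
\ell=\limsup_{a\to a_0,\ a\ne a_0}\varphi(a)>\varphi(a_0).
\]
For $\rho>0$, put
\[
\omega(\rho)=\sup\{\varphi(a):0<d(a,a_0)\le\rho\}-\ell,
\qquad
\psi(\rho)=\rho+\frac1\rho\int_\rho^{2\rho}\omega(u)\,du,
\]
and let $\psi(0)=0$. The function $\omega$ is nondecreasing, takes values in $[0,1]$, and tends to zero as $\rho\downarrow0$. It follows that $\psi:[0,1]\to[0,2]$ is continuous and that $\psi(\rho)>\omega(\rho)$ for $\rho>0$.

Let the discount factor be $\tfrac12$. At $\bar s$, the stage payoff is $-\tfrac12\psi(d(a,a_0))$. At each $y\in Y$, there is a single action and the stage payoff is $\tfrac12\mathbf 1_B(y)$. These payoffs satisfy the assumptions of Section~\ref{sec:model}. The total payoff from the initial action $a$ is
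\[
J(a)=\tfrac14\bigl[\varphi(a)-\psi(d(a,a_0))\bigr].
\]

We have $J(a_0)<\ell/4$ by the choice of $a_0$. For $a\ne a_0$, the inequality $\psi>\omega$ gives $J(a)<\ell/4$. Every mixed action therefore yields strictly less than $\ell/4$. Along a sequence $a_m\to a_0$ with $\varphi(a_m)\to\ell$, however, $J(a_m)\to\ell/4$. No strategy is optimal.
\end{proof}

\end{document}
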